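\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Corollary}[theorem]{Corollary}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ende}{\begin{flushright}$\Box$\end{flushright}}

\begin{document}

\title{$L^{\infty}$ bounds for Cauchy and Riesz transforms by addition of positive mass, and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the $T(1)$ theorem, a positive measure on $\R^n$ which lies below the Laplacian of a Lipschitz function has growth of order $n-1$ and an $L^2$ bounded Riesz transform. We prove that the converse is true in the plane and false in every dimension $n\geq 3$.

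In the plane, it suffices to add a fraction $\varepsilon$ of the total mass in order to bound the Cauchy transform by a multiple of $\log(2/\varepsilon)$, and this order is optimal. For $n\geq3$ the converse fails even for the surface measure of a uniformly rectifiable set.

As applications we characterise planar uniformly rectifiable sets by a differential inequality, and we describe the differences of Lipschitz subharmonic functions in the plane.
\end{abstract}

\section{Introduction}

We begin with the problem and the statements of the results. Measures are positive Radon measures unless we say otherwise, $\|\mu\|$ is the total mass, and $c$ denotes positive constants which depend at most on the dimension.

For a measure $\mu$ on $\R^n$, $n\geq2$, let $[\mu]\in[0,\infty]$ be the least $A$ such that
\[
\mu(B(x,r))\leq Ar^{n-1},\qquad
\Big\|\int_{|\,\cdot\,-y|>\delta}\frac{\cdot-y}{|\cdot-y|^n}\,g(y)\,d\mu(y)\Big\|_{L^2(\mu)}\leq A\|g\|_{L^2(\mu)}
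\]
for all balls, all $\delta>0$ and all real $g\in L^2(\mu)$ with compact support. For $n=2$ the kernel is the complex conjugate of the kernel of the Cauchy transform
\[
\Ca\mu(z)=\int\frac{d\mu(\zeta)}{z-\zeta}.
\]
The measures with $[\mu]<\infty$ determine the removable sets for bounded analytic functions \cite{T2} and for Lipschitz harmonic functions \cite{V}. Among Ahlfors regular measures of dimension $n-1$ they are the uniformly rectifiable ones \cite{MMV,NToV}.

Three facts connect this $L^2$ condition with $L^\infty$ bounds.
\begin{itemize}
\item \textbf{From $L^\infty$ to $L^2$}\\
If $u$ is Lipschitz and subharmonic, then $[\Delta u]<\infty$. This is a consequence of the non-homogeneous $T(1)$ theorem (see \cite{NTV1,T1,V}).
\item \textbf{Monotonicity}\\
If $\mu\leq\nu$, then $[\mu]\leq[\nu]$. A pointwise bound for the transform has no such property, because it rests on cancellation.
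\item \textbf{From $L^2$ to $L^\infty$ by removing mass}\\
A duality argument of Uy and of Davie and {\O}ksendal gives a partial converse.
\begin{theorem}\label{old}
(\cite{Uy}, \cite{DO}, \cite{Ch}, \cite[Chapter 4]{T3})\\
Let $\mu$ be a compactly supported measure on $\C$ with $[\mu]<\infty$. There is a measure $\nu\leq\mu$ with $\|\nu\|\geq c^{-1}\|\mu\|$ and $\|\Ca\nu\|_\infty\leq c[\mu]$.
\end{theorem}
The corresponding statement holds in $\R^n$ (see \cite{MP,V}).
\end{itemize}

The first two facts show that $[\mu]<\infty$ whenever
\begin{equation}\label{dom}
\Delta u\geq\mu\qquad\text{for some Lipschitz function }u:\R^n\to\R .
\end{equation}
Our question is whether \textbf{every measure with $[\mu]<\infty$ arises in this way}. Theorem \ref{old} does not decide it. That theorem discards part of $\mu$, and if it is applied again and again to the remainder, the $L^\infty$ bounds add up. We have not seen the question listed in print, and we know of no earlier answer, even for arc length on a general Lipschitz graph.

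One might first try to multiply $\mu$ by a weight $w\geq1$. This fails for $\mu=\Ha^1|_{[0,1]}$: if $\nu\geq\mu$ is supported in $[0,1]$, then $|\Ca\nu(-x)|\geq\log(1+1/x)$ for $x>0$. Nevertheless (\ref{dom}) holds with $u=\frac12|\operatorname{Im}z|$. So the singularities of the transform have to be \textbf{compensated by positive mass placed elsewhere}, and the new mass must not create singularities of its own. In the plane this can always be done.

\begin{theorem}\label{plane}
Let $\mu$ be a measure on $\C$.
\begin{itemize}
\item[i)] Assume that $\|\mu\|$ and $[\mu]$ are finite, and let $0<\varepsilon\leq1$. Then there is a positive measure $\sigma$ such that
\[
\|\sigma\|\leq\varepsilon\|\mu\|,\qquad
\|\Ca(\mu+\sigma)\|_\infty\leq c\log(2/\varepsilon)\,[\mu].
\]
\item[ii)] There is a Lipschitz function $u$ with $\Delta u\geq\mu$ if and only if $[\mu]<\infty$. The least possible Lipschitz constant lies between $c^{-1}[\mu]$ and $c[\mu]$.
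\item[iii)] Assume that $\mu$ has compact support. There is a function $u\in C^1(\C)$ with $\Delta u\geq\mu$ if and only if
\begin{equation}\label{van}
a(r):=\sup_{z\in\C}\,[\mu|_{B(z,r)}]\longrightarrow0\qquad\text{as }r\to0.
\end{equation}
In this case $\Ca(\mu+\sigma)$ is continuous for suitable positive measures $\sigma$ of arbitrarily small mass.
\end{itemize}
\end{theorem}

\begin{Remark}\upshape
\begin{itemize}
\item The logarithm in i) is optimal. Let $\mu=\Ha^1|_{[0,1]}$ and $\|\sigma\|\leq\varepsilon\leq\frac12$. On $B(0,\varepsilon)$ we have $|\Ca\mu|\geq\log\frac1{2\varepsilon}$, whereas the mean of $|\Ca\sigma|$ over this disc is at most $2$. Hence $\|\Ca(\mu+\sigma)\|_\infty\geq\log\frac1{2\varepsilon}-2$.
\item Behind the theorem is a gain of integrability caused by a sign condition:
\begin{equation}\label{trace}
\int|F|\,d\mu\leq c[\mu]\,\|\bar\partial F\|_1
\qquad\text{for }F\in C_c^\infty(\C)\text{ with }\re F\geq0.
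\end{equation}
Without this condition only the weak $L^1$ estimate holds in general.
\item The passage from a weak to a strong estimate by truncation is Maz'ya's idea \cite{M}. Our truncations have to be holomorphic, in the spirit of the analytic cut-off functions of Jones \cite{J} and Bourgain \cite{B}. The duality is a one-sided variant of that in \cite{Uy,DO}. Logarithmic bounds as in i) are familiar from correction theorems, see Kislyakov \cite{K}.
\end{itemize}
\end{Remark}

In higher dimensions the answer changes, and it does so for very regular measures.

\begin{theorem}\label{space}
Let $n\geq3$. There is a compact, Ahlfors regular, uniformly rectifiable set $E\subset\R^n$ of dimension $n-1$, with $0\in E$, such that $\mu=\Ha^{n-1}|_E$ has the following properties:
\begin{itemize}
\item[i)] $[\mu]<\infty$;
\item[ii)] no Lipschitz function satisfies $\Delta u\geq\mu$ in a neighbourhood of $0$.
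\end{itemize}
\end{theorem}

The set $E$ is a countable union of parallel $(n-1)$-dimensional cubes.

Together with known descriptions of the condition $[\mu]<\infty$, theorem \ref{plane} has the following consequences. Here $R(z_1,z_2,z_3)$ is the radius of the circle through three points, and it is infinite for collinear points.

\begin{Corollary}\label{cor}
\begin{itemize}
\item[i)] A measure $\mu$ on $\C$ satisfies (\ref{dom}) if and only if there is $K<\infty$ such that, for every square $Q$ of side length $\ell(Q)$,
\[
\mu(Q)\leq K\ell(Q),\qquad
\iiint_{Q^3}\frac{d\mu(z_1)\,d\mu(z_2)\,d\mu(z_3)}{R(z_1,z_2,z_3)^2}\leq K\mu(Q).
\]
\item[ii)] An Ahlfors regular set $E\subset\C$ of dimension one is uniformly rectifiable if and only if $\Delta u\geq\Ha^1|_E$ has a Lipschitz solution.
\item[iii)] A function $v:\C\to\R$ is a difference of two Lipschitz subharmonic functions if and only if $v$ is Lipschitz and $\Delta v$ is a signed Radon measure with $[(\Delta v)^-]<\infty$.
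\end{itemize}
\end{Corollary}

\begin{Remark}\upshape
By theorem \ref{space}, the analogue of ii) is false for $n\geq3$. In those dimensions we have no geometric description of the measures which satisfy (\ref{dom}), and we do not know whether surface measure on every Lipschitz graph is among them.
\end{Remark}

Section 2 collects the results which we quote and states our lemmas. Section 3 proves the theorems and the corollary, and then the lemmas.

\section{Definitions and preliminary results}

\subsection{The Cauchy transform}

Let $m$ be Lebesgue measure on $\C$. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ refer to $m$. For a finite complex measure $\omega$, the function $\Ca\omega$ is locally integrable and $\bar\partial\,\Ca\omega=\pi\omega$.

For a bounded function $g$ with compact support we write $\Ca g=\Ca(g\,m)$. This function is continuous and vanishes at infinity, and Fubini's theorem gives
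\begin{equation}\label{fub}
\int g\,\Ca\omega\,dm=-\int\Ca g\,d\omega .
\end{equation}
Test functions on $\C$ are complex valued.

We need two results of non-homogeneous Calder\'on--Zygmund theory.

\begin{theorem}\label{CZ}
(\cite{NTV1}, \cite{NTV2}, \cite{T1}; see \cite[Chapters 2--4]{T3})
\begin{itemize}
\item[i)] If $[\mu]<\infty$ and $g$ is bounded with compact support, then
\[
\lambda\,\mu\{|\Ca g|>\lambda\}\leq c[\mu]\,\|g\|_1\qquad\text{for all }\lambda>0.
\]
\item[ii)] If $\nu$ is a compactly supported measure on $\C$, then $[\nu]\leq c\|\Ca\nu\|_\infty$.
\end{itemize}
\end{theorem}

Part i) is usually stated for the truncated transforms of an arbitrary finite complex measure. For the measure $g\,m$ these converge uniformly to $\Ca g$. In both parts the linear dependence of the constants follows from $[t\mu]=t[\mu]$.

\subsection{Cauchy transforms with values in a half-plane}

The first lemma distributes $g$ among the dyadic levels of $\Ca g$, with a total cost that does not depend on the number of levels.

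\begin{Lemma}\label{trunc}
Let $g\in C_c^\infty(\C)$, $F=\Ca g$ and $t\geq0$, and assume that $\re F\geq-t$ on $\C$. For the numbers $\lambda\in2^{\mathbb Z}$ with $\lambda\geq2t$ there are functions $g_\lambda\in C_c^\infty(\C)$ such that
\[
\sum_\lambda|g_\lambda|\leq35|g|,\qquad
\{|F|>\lambda\}\subset\{|\Ca g_\lambda|>\lambda/4\}.
\]
\end{Lemma}

The second lemma converts estimates for such $F$ into corrections by positive mass.

\begin{Lemma}\label{dual}
Let $\omega$ be a finite real signed measure on $\C$, and let $L,M\geq0$. Assume that
\[
\re\int\Ca g\,d\omega\leq L\|g\|_1+M\sup_{\C}(-\re\Ca g)
\qquad\text{for all }g\in C_c^\infty(\C).
\]
Then there is a positive measure $\sigma$ with $\|\sigma\|\leq M$ and $\|\Ca(\omega+\sigma)\|_\infty\leq L$.
\end{Lemma}

The supremum is nonnegative, since $\Ca g$ vanishes at infinity. For the $C^1$ statement we also need continuity under translations.

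\begin{Lemma}\label{transl}
Let $\mu$ be a compactly supported measure which satisfies (\ref{van}), and let $\eta>0$. There is $\delta>0$ such that
\[
\int|F(z+y)-F(z)|\,d\mu(z)\leq\eta
\]
whenever $|y|\leq\delta$ and $F=\Ca g$, where $g\in C_c^\infty(\C)$, $\|g\|_1\leq1$ and $\re F\geq-1$.
\end{Lemma}

\subsection{Carleson families and admissible pairs}

Here $n\geq3$ and $d=n-1$. Dyadic cubes in $\R^d$ are half-open, $\ell(Q)$ is the side length and $|Q|$ the volume.

A closed set $E\subset\R^n$ is Ahlfors regular if $\Ha^d(E\cap B(z,r))$ is comparable to $r^d$ for $z\in E$ and $0<r\leq\operatorname{diam}E$. We use David's theorem on big pieces of Lipschitz graphs (\cite[Part III]{D2}, \cite{DS}): if, in addition, a fixed proportion of each such set $E\cap B(z,r)$ lies on a Lipschitz graph with a fixed constant, then $E$ is uniformly rectifiable and $[\Ha^d|_E]<\infty$.

\begin{Definition}[Carleson families]
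A family $\mathcal F$ of dyadic subcubes of $[0,1)^d$ is a Carleson family if
\[
\sum_{Q\in\mathcal F,\;Q\subset R}|Q|\leq2|R|
\qquad\text{for every dyadic cube }R\subset\R^d.
\]
We associate with it the set
\[
E_{\mathcal F}=\big([0,1]^d\times\{0\}\big)\cup\bigcup_{Q\in\mathcal F}\overline Q\times\{\ell(Q)\}\subset\R^n.
\]
\end{Definition}

\begin{Lemma}\label{UR}
For every Carleson family $\mathcal F$, the set $E_{\mathcal F}$ is compact, Ahlfors regular and uniformly rectifiable, and $[\Ha^d|_{E_{\mathcal F}}]<\infty$.
\end{Lemma}

On $\T^2=\R^2/\mathbb Z^2$ let $\Lambda=(-\Delta)^{1/2}$ be the Fourier multiplier with symbol $2\pi|k|$.

\begin{Definition}[Admissible pairs]
A pair of functions $\rho\in C^\infty(\T^2,\R)$, $f\in C^\infty(\T^2,\R^2)$ is admissible if
\[
\rho>0,\qquad\int_{\T^2}\rho=1,\qquad\dv f=\Lambda\rho.
\]
\end{Definition}

\begin{Lemma}\label{pair}
For every integer $N\geq0$ there is an admissible pair with
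\[
\int_{\T^2}\rho\log\rho\geq\frac N{50},\qquad
\int_{\T^2}\frac{|f|^2}{\rho}\leq N.
\]
In particular $\int_{\T^2}|f|\leq\sqrt N$.
\end{Lemma}

The density $\rho$ is a variant of a Riesz product. Each new factor oscillates in a direction orthogonal to the current value of $f$, so that $|f|$ grows only to second order. This use of orthogonal increments goes back to Nash \cite{N}; compare also Uchiyama \cite{U}. It requires two horizontal variables, and this is where $n\geq3$ enters.

\section{Proofs}

\subsection{Two preparatory observations}\label{prep}

\textbf{From measures to functions.} Let $\nu$ be a finite measure on $\C$ with $\Ca\nu\in L^\infty$. The vector field $\overline{\Ca\nu}=\nu*\nabla\log|\cdot|$ has curl zero and divergence $2\pi\nu$ in the sense of distributions. Hence there is a real Lipschitz function $u$ with
\begin{equation}\label{pot}
\Delta u=\nu,\qquad2\pi\nabla u=\overline{\Ca\nu}.
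\end{equation}
If $\Ca\nu$ has a continuous representative, then $u\in C^1$.

\medskip\noindent
\textbf{From functions to measures.} Let $u$ be locally Lipschitz on $\C$, with $\nu=\Delta u\geq\mu$. Given a disc $B$ of radius $r$, choose $\varphi\in C_c^\infty(2B)$ with $0\leq\varphi\leq1$, $\varphi=1$ on $B$ and $|\nabla\varphi|\leq2/r$. From $\varphi\nu=4\bar\partial(\varphi\,\partial u)-4\,\partial u\,\bar\partial\varphi$ we get
\[
\Ca(\varphi\nu)=4\pi\varphi\,\partial u-4\,\Ca(\partial u\,\bar\partial\varphi).
\]
The right hand side is bounded by $c\|\nabla u\|_{L^\infty(2B)}$. We may subtract an affine function from $u$ without changing $\nu$. Since $\mu|_B\leq\varphi\nu$, theorem \ref{CZ} ii) and monotonicity give
\begin{equation}\label{loc}
[\mu|_B]\leq c\inf_{p\in\R^2}\|\nabla u-p\|_{L^\infty(2B)}.
\end{equation}

\subsection{Proof of theorem \ref{plane} i)}

Let $g\in C_c^\infty(\C)$, $F=\Ca g$ and $t=\sup(-\re F)$. We apply theorem \ref{CZ} i) to each function $g_\lambda$ of lemma \ref{trunc} and sum:
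\begin{equation}\label{high}
\sum_{\lambda\in2^{\mathbb Z},\;\lambda\geq2t}\lambda\,\mu\{|F|>\lambda\}
\leq c[\mu]\sum_\lambda\|g_\lambda\|_1\leq c[\mu]\,\|g\|_1.
\end{equation}
The left hand side is at least $\int_{4t}^\infty\mu\{|F|>s\}\,ds$. For $t=0$ we obtain $\int|F|\,d\mu\leq c[\mu]\|g\|_1$, which contains (\ref{trace}).

For $t>0$ the remaining levels are estimated directly:
\[
\int_0^{\varepsilon t}\mu\{|F|>s\}\,ds\leq\varepsilon t\|\mu\|,\qquad
\int_{\varepsilon t}^{4t}\mu\{|F|>s\}\,ds\leq c[\mu]\,\|g\|_1\log\frac4\varepsilon .
\]
In both cases
\[
\re\int F\,d\mu\leq\int|F|\,d\mu\leq c\log(2/\varepsilon)\,[\mu]\,\|g\|_1+\varepsilon\|\mu\|\,t.
\]
The assertion is now lemma \ref{dual} with $\omega=\mu$, $L=c\log(2/\varepsilon)[\mu]$ and $M=\varepsilon\|\mu\|$.
\ende

\subsection{Proof of theorem \ref{plane} ii)}

Let $[\mu]<\infty$. We apply part i) with $\varepsilon=1$ to $\mu|_{B(0,k)}$, $k\in\mathbb N$. By (\ref{pot}) there are functions $u_k$ with
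\[
\Delta u_k\geq\mu|_{B(0,k)},\qquad\|\nabla u_k\|_\infty\leq c[\mu],\qquad u_k(0)=0.
\]
A subsequence converges locally uniformly. Its limit satisfies $\|\nabla u\|_\infty\leq c[\mu]$ and $\Delta u\geq\mu$.

Conversely, let $u$ be Lipschitz with $\Delta u\geq\mu$. By (\ref{loc}) we have $[\mu|_{B(0,k)}]\leq c\|\nabla u\|_\infty$ for all $k$. Monotone convergence gives $[\mu]\leq c\|\nabla u\|_\infty$.
\ende

\subsection{Proof of theorem \ref{plane} iii)}

If $u\in C^1$ and $\Delta u\geq\mu$, then (\ref{van}) follows from (\ref{loc}), because $\nabla u$ is uniformly continuous near the support of $\mu$.

Now assume (\ref{van}). Fix $\varepsilon>0$ and put $\eta_k=2^{-k}\varepsilon$ for $k\geq1$. Let $\delta_k\leq2^{-k}$ be given by lemma \ref{transl} for $\eta_k$, and let $\varphi_k$ be a smooth probability density supported in $B(0,\delta_k)$.

Let $F=\Ca g$ and $t=\sup(-\re F)$, where $0\neq g\in C_c^\infty(\C)$. Lemma \ref{transl} applies to $F/(\|g\|_1+t)$. Averaging in $y$ against $\varphi_k$, we find
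\[
\re\int F\,d(\mu-\mu*\varphi_k)\leq\eta_k(\|g\|_1+t).
\]
By lemma \ref{dual} there is a positive measure $\sigma_k$ such that
\[
\|\sigma_k\|\leq\eta_k,\qquad\|\Ca\omega_k\|_\infty\leq\eta_k,
\qquad\text{where }\omega_k=\mu-\mu*\varphi_k+\sigma_k.
\]

The infinite convolution $\psi_k=\varphi_k*\varphi_{k+1}*\cdots$ is a smooth probability density supported in $\overline B(0,2^{1-k})$, and $\psi_k=\varphi_k*\psi_{k+1}$. Therefore the following sum telescopes:
\[
\nu_K:=\mu*\psi_1+\sum_{k=1}^K\omega_k*\psi_{k+1}
=\mu*\psi_{K+1}+\sum_{k=1}^K\sigma_k*\psi_{k+1}.
\]
The second expression shows that $\nu_K\to\mu+\sigma$ weakly$^*$, where $\sigma=\sum_k\sigma_k*\psi_{k+1}$ is positive and $\|\sigma\|\leq\varepsilon$. By (\ref{fub}), $\Ca\nu_K\to\Ca(\mu+\sigma)$ in the sense of distributions.

The first expression shows that $\Ca\nu_K$ converges uniformly to a continuous function. Indeed, $\Ca(\mu*\psi_1)$ is continuous, and $\Ca(\omega_k*\psi_{k+1})=(\Ca\omega_k)*\psi_{k+1}$ is continuous and bounded by $\eta_k$. So $\Ca(\mu+\sigma)$ has a continuous representative, and (\ref{pot}) provides $u$.
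\ende

\subsection{Proof of theorem \ref{space}}

We first construct measures $\mu_N$ which force a Lipschitz constant of order $\sqrt N$. Afterwards we place copies of all of them in one set.

Fix $N\geq1$ and take $(\rho,f)$ from lemma \ref{pair}. We regard both as periodic functions on $\R^d$ which do not depend on $x_3,\dots,x_d$, and we complete $f$ by zero components. Let $\rho_Q$ be the mean of $\rho$ over $Q$.

\medskip\noindent
\textbf{\textit{The stopping cubes}}

\smallskip\noindent
We select $Q_0=[0,1)^d$. Whenever $Q$ has been selected, we also select the maximal dyadic cubes $Q'\subset Q$ with $\rho_{Q'}>2\rho_Q$. Their total volume is at most $|Q|/2$, so the selected cubes form a Carleson family $\mathcal F_N$. By maximality, $\rho_{Q'}\leq2^{d+1}\rho_Q$.

Let $j(x)$ be the number of selected cubes which contain $x\in Q_0$. It is finite because $\rho$ is bounded. If $Q$ is the smallest of these cubes, then $\rho(x)\leq2\rho_Q\leq2^{(d+1)j(x)}$. As in Stein's $L\log L$ theorem \cite{S}, it follows that
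\begin{equation}\label{LlogL}
\sum_{Q\in\mathcal F_N}\rho_Q|Q|=\int_{Q_0}j\rho
\geq\frac1{(d+1)\log2}\int_{Q_0}\rho\log\rho\geq c^{-1}N.
\end{equation}
We set
\[
\mu_N=\sum_{Q\in\mathcal F_N}\Ha^d|_{Q\times\{\ell(Q)\}}.
\]
This measure is supported in $[0,1]^n$.

\medskip\noindent
\textbf{\textit{Claim: if $u$ is $L$-Lipschitz and $\Delta u\geq\mu_N$ in $(-1,2)^n$, then $L\geq c^{-1}\sqrt N$}}

\smallskip\noindent
For $(x,t)\in\R^d\times\R$ let $P(x,t)=(e^{-|t|\Lambda}\rho)(x)$ be the Poisson integral of $\rho$, extended evenly in $t$. It is positive and Lipschitz, and $\int_{Q_0}P(x,t)\,dx=1$ for every $t$. Moreover
\begin{equation}\label{DP}
\Delta P=-2\Lambda\rho\otimes\delta_{t=0}=-2\dv f\otimes\delta_{t=0}.
\end{equation}
The formula for the Poisson kernel gives $P(x,\ell(Q))\geq c^{-1}\rho_Q$ for $x\in Q$. So by (\ref{LlogL})
\begin{equation}\label{lower}
\int P\,d\mu_N\geq c^{-1}N.
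\end{equation}

We may assume $u(0)=0$. Fix $\zeta\in C_c^\infty((-1,2)^n)$ with $\zeta\geq0$ and $\zeta=1$ on $[0,1]^n$. The function $\zeta P$ is nonnegative, Lipschitz and compactly supported, so by mollification it can be used to test $\Delta u\geq\mu_N$. We integrate by parts and use (\ref{DP}):
\begin{align*}
\int P\,d\mu_N&\leq-\int\nabla u\cdot\nabla(\zeta P)\\
&=-\int\nabla(\zeta u)\cdot\nabla P-\int P\,(2\nabla u\cdot\nabla\zeta+u\Delta\zeta)\\
&=2\int_{\R^d}\nabla_x\big[(\zeta u)(x,0)\big]\cdot f(x)\,dx
-\int P\,(2\nabla u\cdot\nabla\zeta+u\Delta\zeta)\\
&\leq cL\Big(\int_{\T^2}|f|+1\Big)\leq cL\sqrt N.
\end{align*}
Comparison with (\ref{lower}) proves the claim.

\medskip\noindent
\textbf{\textit{The set $E$}}

\smallskip\noindent
The dyadic cubes $R_N=[2^{-N},2^{1-N})^d$, $N\geq1$, are disjoint subcubes of $Q_0$. The similarity
\[
T_N(x,t)=2^{-N}\big(x+(1,\dots,1),\,t\big)
\]
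maps $Q_0\times\{0\}$ onto $R_N\times\{0\}$, and it carries $\mathcal F_N$ to a family of dyadic subcubes of $R_N$. Let $\mathcal F$ be the union of these families.

If a dyadic cube lies in no $R_N$, then it contains every $R_N$ which it meets. Hence $\mathcal F$ is a Carleson family. By lemma \ref{UR}, the set $E=E_{\mathcal F}$ has the stated regularity, and $\mu=\Ha^d|_E$ satisfies i).

Suppose that $u$ is $L$-Lipschitz and $\Delta u\geq\mu$ near $0$. For large $N$ the function $u_N=2^N\,u\circ T_N$ is defined and $L$-Lipschitz on $(-1,2)^n$. For every Borel subset $A$ of this cube,
\[
\Delta u_N(A)=2^{Nd}\,\Delta u(T_NA)\geq2^{Nd}\,\Ha^d(E\cap T_NA)\geq\mu_N(A).
\]
The claim gives $L\geq c^{-1}\sqrt N$ for all large $N$, which is impossible.
\ende

\subsection{Proof of corollary \ref{cor}}

The two conditions in i) are equivalent to $[\mu]<\infty$. This is the curvature form of the $T(1)$ theorem, see \cite{T1} and \cite[Chapter 3]{T3}. An Ahlfors regular set $E\subset\C$ is uniformly rectifiable if and only if $[\Ha^1|_E]<\infty$, by \cite{D1} and \cite{MMV}. So i) and ii) follow from theorem \ref{plane} ii).

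For iii), let first $v=u_1-u_2$ with $u_1,u_2$ Lipschitz and subharmonic. Then $v$ is Lipschitz, $\Delta v$ is a signed measure and $(\Delta v)^-\leq\Delta u_2$. Hence $[(\Delta v)^-]<\infty$.

Conversely, theorem \ref{plane} ii) gives a Lipschitz function $u$ with $\Delta u\geq(\Delta v)^-$. Both $u$ and $v+u$ are then Lipschitz and subharmonic, and $v=(v+u)-u$.
\ende

\subsection{Proof of lemma \ref{trunc}}

For $\lambda\in2^{\mathbb Z}$ with $\lambda\geq2t$ put
\[
\Phi_\lambda(w)=\frac{\lambda w^2}{(w+\lambda)^2},\qquad\text{so that}\qquad
\Phi_\lambda'(w)=\frac{2\lambda^2w}{(w+\lambda)^3}.
\]
If $\re w\geq-t$, then $\re w\geq-\lambda/2$, and hence $|w+\lambda|\geq\max\{|w|,\lambda/2\}$. For such $w$ we get
\[
\sum_\lambda|\Phi_\lambda'(w)|
\leq\sum_{\lambda\leq|w|}\frac{2\lambda^2}{|w|^2}+\sum_{\lambda>|w|}\frac{16|w|}{\lambda}
\leq\frac83+32\leq35.
\]
Thus the functions $g_\lambda=\Phi_\lambda'(F)\,g$ have the first property. They belong to $C_c^\infty(\C)$ because $F$ is smooth.

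The function $\Phi_\lambda$ is holomorphic near the range of $F$. So $\Phi_\lambda(F)$ is smooth and
\[
\bar\partial\big(\Phi_\lambda(F)\big)=\Phi_\lambda'(F)\,\bar\partial F=\pi g_\lambda.
\]
It follows that $\Phi_\lambda(F)-\Ca g_\lambda$ is entire. It vanishes at infinity, so $\Ca g_\lambda=\Phi_\lambda(F)$ by Liouville's theorem.

Finally, $|w|>\lambda$ implies $|w+\lambda|<2|w|$, and therefore $|\Phi_\lambda(w)|>\lambda/4$.
\ende

\subsection{Proof of lemma \ref{dual}}

We regard the complex distributions on $\C$, with the weak$^*$ topology, as a real locally convex space. Consider the convex set
\[
\mathcal K=\{h-\Ca\sigma:\ \|h\|_\infty\leq L,\ \sigma\geq0,\ \|\sigma\|\leq M\}.
\]
The functions $h$ and the measures $\sigma$ range over weakly$^*$ compact sets. The map $\sigma\mapsto\Ca\sigma$ is continuous by (\ref{fub}), because $\Ca g\in C_0(\C)$ for every test function $g$. So $\mathcal K$ is compact.

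We have to show that $\Ca\omega\in\mathcal K$. If not, the Hahn--Banach theorem gives a test function, which we write as $-g$, such that
\[
-\re\int g\,\Ca\omega\,dm>\sup_{h,\sigma}\ \re\int g\,(\Ca\sigma-h)\,dm.
\]
By (\ref{fub}) the left hand side equals $\re\int\Ca g\,d\omega$, and the right hand side equals $L\|g\|_1+M\sup(-\re\Ca g)$. This contradicts the hypothesis.
\ende

\subsection{Proof of lemma \ref{transl}}

We first localise the weak type estimate. Let $G=\Ca h$ with $h\in C_c^\infty(\C)$, and write $G^y=G(\cdot+y)$. We claim that for $\lambda,r>0$ and $|y|\leq r$
\begin{align}
\lambda\,\mu\{|G|>\lambda\}&\leq c\,a(r)\|h\|_1
&&\text{if }\lambda\geq\|h\|_1/r,\label{w1}\\
\lambda\,\mu\{|G^y-G|>\lambda\}&\leq c\,a(r)\|h\|_1
&&\text{if }\lambda\geq|y|\,\|h\|_1/r^2.\label{w2}
\end{align}
To see this, partition $\C$ into squares $S$ of side $r$. Each lies in a disc of radius $r$, so $[\mu|_S]\leq a(r)$.

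On $S$, the part of $h$ outside $5S$ contributes at most $\|h\|_1/(2r)$ to $|G|$, and at most $|y|\|h\|_1/(2r^2)$ to $|G^y-G|$. Under the respective hypothesis this is at most $\lambda/2$. The transforms of $h1_{5S}$ and of its translate are estimated by theorem \ref{CZ} i) for $\mu|_S$. The squares $5S$ have bounded overlap, so summation over $S$ gives (\ref{w1}) and (\ref{w2}).

Now let $F$ be as in the lemma, let $r\leq1$ and put $T=280/r$. We apply lemma \ref{trunc} with $t=1$. For dyadic $\lambda\geq T/2$ we have $\lambda/4\geq35/r\geq\|g_\lambda\|_1/r$. We can therefore use (\ref{w1}) in the proof of (\ref{high}), and obtain
\[
\int(|F|-T)_+\,d\mu\leq\sum_{\lambda\geq T/2}\lambda\,\mu\{|F|>\lambda\}\leq c\,a(r).
\]
The same bound holds for $F^y$, which satisfies the same hypotheses as $F$. Moreover
\[
|F^y-F|\leq\min\{|F^y-F|,2T\}+(|F|-T)_++(|F^y|-T)_+.
\]
Let $s,r'>0$ and $|y|\leq\delta:=\min\{r',s(r')^2\}$. By (\ref{w2}), with $r'$ in place of $r$ and $\lambda=s$,
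\[
\int|F^y-F|\,d\mu\leq c\,a(r)+s\|\mu\|+\frac{cT}{s}\,a(r').
\]
We choose first $r$, then $s$ and then $r'$ so that each term is at most $\eta/3$.
\ende

\subsection{Proof of lemma \ref{UR}}

Write $E=E_{\mathcal F}$. It is compact, since only finitely many of its pieces lie above any positive height.

For the upper bound, consider a ball $B$ of radius $r$. The base $[0,1]^d\times\{0\}$ contributes at most $cr^d$ to $\Ha^d(E\cap B)$. The cubes $Q$ with $\ell(Q)\leq r$ whose pieces meet $B$ lie in a bounded number of dyadic cubes with side length in $[r,2r)$. By the Carleson condition they contribute at most $cr^d$. Finally, $B$ meets at most two of the hyperplanes $\R^d\times\{2^{-k}\}$ with $2^{-k}>r$. Hence $\Ha^d(E\cap B)\leq cr^d$.

Now let $z=(x,t)\in E$ and $0<r\leq\operatorname{diam}E$. If $r\leq2t$, then $B(z,r)$ contains a part of measure at least $c^{-1}r^d$ of a piece through $z$. If $r>2t$, then $B(z,r)\supset B((x,0),r/2)$ contains such a part of the base.

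Thus $E$ is Ahlfors regular, and a fixed proportion of $E\cap B(z,r)$ lies in a hyperplane. David's theorem gives the remaining assertions.
\ende

\subsection{Proof of lemma \ref{pair}}

The last assertion follows from the second bound by the Cauchy--Schwarz inequality. For $N=0$ we take $(\rho,f)=(1,0)$.

It remains to show that any admissible pair $(\rho,f)$ can be replaced by another one, so that $\int\rho\log\rho$ increases by at least $\frac1{50}$ and $\int|f|^2/\rho$ increases by at most $1$. We use two large parameters $M\in\mathbb N$ and $\tau>0$. The error terms below are uniform in $x$. The constants in $O(1/M)$ depend only on $(\rho,f)$, while those in $O(1/\tau)$ may also depend on $M$ and on the cut-off functions.

\medskip\noindent
\textbf{\textit{The new pair}}

\smallskip\noindent
Divide $\T^2$ into squares $S$ of side $1/M$. Choose smooth functions $0\leq\chi_S\leq1$, supported in the interior of $S$, with
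\begin{equation}\label{cut}
\sum_S\int\rho\chi_S^2\geq\frac12.
\end{equation}
Write $(p_1,p_2)^\perp=(-p_2,p_1)$. Let $f_S$ be the value of $f$ at the centre of $S$, and choose a unit vector $\xi_S$ with $f_S=|f_S|\,\xi_S^\perp$. With $\theta_S(x)=\tau\,\xi_S\cdot x$ we define
\[
s=\frac12\sum_S\chi_S\cos\theta_S,\qquad
v=\frac12\sum_S\chi_S\sin\theta_S\;\xi_S,\qquad
w=\frac1{2\tau}\sum_S|f_S|\,\nabla^\perp(\chi_S\sin\theta_S).
\]
Then $|s|\leq\frac12$, $|v|\leq\frac12$ and $\dv w=0$. Since $f=f_S+O(1/M)$ on $S$ and $f_S\cdot\xi_S=0$,
\begin{equation}\label{orth}
w=sf+O(1/M)+O(1/\tau),\qquad f\cdot v=O(1/M).
\end{equation}

Let $\mathcal R=-\nabla\Lambda^{-1}$ be the multiplier with symbol $-ik/|k|$, where $k/|k|$ means $0$ for $k=0$. It preserves real functions, and $\dv\mathcal R=\Lambda$. We claim that
\begin{equation}\label{riesz}
\mathcal R(s\rho)=\rho v+O(1/\tau).
\end{equation}
Indeed, put $\phi=\rho\chi_S$ and $\kappa=\tau\xi_S/(2\pi)$. The Fourier coefficients of $\phi e^{i\theta_S}$ are $\hat\phi(k-\kappa)$, where $\hat\phi$ is the rapidly decreasing Fourier transform of $\phi$ on $\R^2$. Since $|k/|k|-\xi_S|\leq2|k-\kappa|/|\kappa|$, we have
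\[
\big|\mathcal R(\phi e^{i\theta_S})+i\xi_S\,\phi e^{i\theta_S}\big|
\leq\frac2{|\kappa|}\sum_{k\in\mathbb Z^2}|k-\kappa|\,|\hat\phi(k-\kappa)|=O(1/\tau).
\]
Taking real parts and summing over $S$ gives (\ref{riesz}).

We now set
\[
\tilde\rho=(1+s)\rho,\qquad\tilde f=f+w+\mathcal R(s\rho).
\]
These functions are smooth, $\tilde\rho\geq\rho/2>0$, and $\dv\tilde f=\Lambda\tilde\rho$ holds exactly.

\medskip\noindent
\textbf{\textit{The two estimates}}

\smallskip\noindent
For fixed $M$ and $\tau\to\infty$, the Riemann--Lebesgue lemma gives
\[
s\rightharpoonup0,\qquad s^2\rightharpoonup\frac18\sum_S\chi_S^2
\qquad\text{weakly$^*$ in }L^\infty.
\]
By (\ref{orth}) and (\ref{riesz}) we have $\tilde f=(1+s)f+\rho v+O(1/M)+O(1/\tau)$. Hence
\[
\frac{|\tilde f|^2}{\tilde\rho}
=(1+s)\frac{|f|^2}\rho+2f\cdot v+\frac{\rho|v|^2}{1+s}+O(1/M)+O(1/\tau).
\]
The second term on the right is $O(1/M)$ by (\ref{orth}), and the third is at most $\rho/2$. Therefore
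\[
\limsup_{\tau\to\infty}\int\frac{|\tilde f|^2}{\tilde\rho}
\leq\int\frac{|f|^2}\rho+\frac12+O(1/M).
\]

On the other hand, $(1+s)\log(1+s)\geq s+s^2/3$ for $|s|\leq\frac12$. Thus
\[
\tilde\rho\log\tilde\rho\geq(1+s)\rho\log\rho+s\rho+\frac13s^2\rho,
\]
and (\ref{cut}) yields
\[
\liminf_{\tau\to\infty}\int\tilde\rho\log\tilde\rho\geq\int\rho\log\rho+\frac1{48}.
\]

We fix $M$ so large that the term $O(1/M)$ is at most $\frac14$. Dividing $\tilde\rho$ and $\tilde f$ by $\int\tilde\rho$ makes the pair admissible. This does not affect the two limits, because $\int\tilde\rho\to1$. For large $\tau$ the resulting pair has the required properties.
\ende

\end{document}
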